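\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal T}
\newcommand{\calE}{\mathcal E}
\newcommand{\calU}{\mathcal U}
\newcommand{\rev}{\operatorname{rev}}

\title{An Asymptotic Shuffle-Exchange Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic form of the shuffle-exchange conjecture for every alphabet size $k\ge2$, the binary case included. For every permutation of the $k^n$ inputs, some setting of $(2+o(1))n$ stages delivers all but $o(k^n)$ packets. More strongly, the setting can be chosen at random so that each individual packet is delivered with probability $1-o(1)$. The constant $2$ is optimal, since with $2n-2$ stages there is a permutation for which only a fraction $1/k$ of the packets can be delivered. The previous upper bound, inherited from exact rearrangeability, was $3n-O(1)$. The proof finds a spatially coupled family of butterflies inside the network and fills it by a random greedy process. Whether the last $o(k^n)$ packets can also be delivered is left open.
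\end{abstract}
\maketitle

\section{The asymptotic theorem}

Put $A=\Z/k\Z$ and let $n\ge2$. A shuffle-exchange stage is a map $x_1x_2\cdots x_n\mapsto x_2\cdots x_n\,g(x_1)$ on $A^n$, where $g$ is a permutation of $A$ that may depend on $x_2\cdots x_n$. A $d$-stage \emph{setting} is a composition of $d$ such maps. A permutation $\pi$ of $A^n$ has one \emph{packet} $x\mapsto\pi(x)$ for each input $x$, and a setting \emph{delivers} this packet if it sends $x$ to $\pi(x)$.

Write $d_\eps(k,n)$ for the least $d$ such that, for every $\pi$, some probability distribution on $d$-stage settings delivers each packet with probability at least $1-\eps$. Every larger $d$ then works too, because a fixed extra stage can be absorbed into $\pi$. The number $d(k,n)=d_0(k,n)$ is the usual rearrangeability threshold. The shuffle-exchange conjecture predicted $d(k,n)=2n-1$. Chojecki \cite{Chojecki} disproved this and proposed the known upper bound $3n-3$ as a candidate value for $k\ge3$. We show that the conjectured leading term is correct for every $0<\eps<1/2$.

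\begin{theorem}\label{thm:main}
For every $k\ge2$ and every $0<\eps<1/2$,
\[
 2n-1\le d_\eps(k,n)\le(2+o(1))n\qquad(n\to\infty).
\]
In particular, every permutation of $A^n$ agrees on all but $o(k^n)$ inputs with a setting of $(2+o(1))n$ stages.
\end{theorem}

We use the standard description of routings by words. Two words of equal length \emph{collide} if they agree on some window of $n$ consecutive positions.

\begin{lemma}\label{lem:words}
Let $d\ge n$. A set of packets is delivered by one $d$-stage setting if and only if each of them can be given a word of length $n+d$, beginning with its input and ending with its output, so that no two words collide.
\end{lemma}

\begin{proof}
The successive positions of a packet under a setting are the windows of such a word. Conversely, words without collisions prescribe a partial injection $g$ for each stage and each value of $x_2\cdots x_n$. Extend these to permutations of $A$.
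\end{proof}

\begin{proposition}\label{prop:lower}
There is a permutation of which no $(2n-2)$-stage setting delivers more than $k^{n-1}$ packets. Hence $d_\eps(k,n)\ge2n-1$ for $\eps<1/2$.
\end{proposition}

\begin{proof}
Let $\pi$ reverse words. In a word of length $3n-2$, one window begins with the last input letter and ends with the first output letter. These letters are equal, so that window has only $k^{n-1}$ possible values.
\end{proof}

The idea of the upper bound is as follows. Suppose a fraction $\rho$ of the paths of a randomly set butterfly with $N$ inputs have been fixed. A free input can then still reach at least about $N^{1-\rho}$ outputs. One therefore expects a packet to find a free route through two butterflies as long as their loads satisfy $\rho+\rho'<1$. If both fill at the same pace, this condition fails at half load. We use many butterflies with staggered starting times, and always pair a nearly full one with a nearly empty one.

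\section{Coupled butterflies}

Fix $k$ and $0<\eps<1/6$, and let $n$ be large. Implicit constants depend only on $k$ and $\eps$. A quantity is \emph{negligible} if it is $O(n^{-j})$ for every fixed $j$, and $\eta$ denotes a negligible quantity that may change between occurrences. All estimates are uniform in $\pi$ and in the time parameter introduced below.

Put $\kappa=1-\eps$, $C=\lceil14/\eps\rceil$ and $J=\lceil20/\eps\rceil(C+8)$, and fix a power $T\ge1/\eps$ of $k$. Put
\[
 w=k^{\lceil n^{1/3}\rceil},\qquad s=\log_k(Tw^2),\qquad m=n-s,\qquad N=k^m .
\]
Divide the positions $1,\ldots,m$ into consecutive \emph{layers} $0,1,\ldots,J+1$. Layers $1,\ldots,J$ have a common length $\ell$, and the other two have length $\sqrt n+O(1)$. Finally put
\[
 K=k^\ell,\qquad u=(C+8)\ell\le\eps m/20,\qquad d=2n+2s+u\le(2+\eps)n .
\]
Note that $w=N^{o(1)}$, that $1/w$ is negligible, and that $K\ge N^{1/(J+1)}$.

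Write a packet of $\pi$ as $\alpha x\mapsto y\beta$, where $\alpha,\beta\in A^s$ and $x,y\in A^m$. The first step is the coloring used in the Bene\v{s} network.

\begin{lemma}\label{lem:color}
Each packet can be given a \emph{class} $\gamma\in A^s$ so that, for $0\le j\le s$, each of the triples $(\gamma_{\le j},\alpha_{>j},x)$ and $(\gamma_{\le j},y,\beta_{\le s-j})$ determines the packet.
\end{lemma}

\begin{proof}
Suppose $\gamma_{<j}$ has been chosen. Regard each packet as an edge from $(\gamma_{<j},\alpha_{>j},x)$ to $(\gamma_{<j},y,\beta_{\le s-j})$. This bipartite multigraph is $k$-regular, so by K\H{o}nig's theorem it has a proper edge coloring by $A$. Let $\gamma_j$ be the color.
\end{proof}

Thus each class has exactly one packet for each $x$ and exactly one for each $y$. Identify $A^s$ with the set of pairs $(h,i)$, where $0\le h<w$ and $0\le i<Tw$, by listing the base-$k$ digits of $h$ and then those of $i$, least significant first. For $b\in\Z/w\Z$ define
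\[
 U_b(h,i)=(h+b,\ i-h),\qquad V_b(h,i)=(h+b,\ i-(w-1-h)),
\]
with coordinates reduced modulo $w$ and $Tw$. These bijections are triangular: the first $j$ letters of the argument and the first $j$ letters of the image determine each other.

A butterfly of length $m$ has one path for each input $x\in A^m$ and output $z\in A^m$. Its $j$th wire is $x_{>j}z_{\le j}$ and its $j$th switch is $x_{>j}z_{<j}$. Two switches are joined by at most one directed path; we call this the unique path property. Take one \emph{left} and one \emph{right} butterfly for each word in $A^s$.

Split $y=y'y''y'''$ with $|y''|=s$ and $|y'''|=u$. A \emph{wiring} consists of functions $\varphi_1,\ldots,\varphi_4:A^m\to\Z/w\Z$ and $\psi:A^{m-s-u}\to A^u$. We choose all their values independently and uniformly. A packet of class $\gamma$ joins input $x$ of the left butterfly $U=U_{\varphi_1(x)}(\gamma)$ to output
\[
 \tilde y=\bigl(y'''+\psi(y')\bigr)\ \rev(V+y'')\ y'
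\]
of the right butterfly $V=V_{\varphi_2(y)}(\gamma)$. Here words are added letter by letter and $\rev$ reverses a word. For fixed $V$, the map $y\mapsto\tilde y$ is a bijection. A \emph{link} of class $\gamma$ is a pair $(\gamma,z)$ with $z\in A^m$. It joins output $z$ of the left butterfly $U_{\varphi_3(z)}(\gamma)$ to input $z$ of the right butterfly $V_{\varphi_4(z)}(\gamma)$. Every input or output of a butterfly belongs to exactly one packet or link.

A \emph{batch} is a pair of butterflies $(U_b(\gamma),V_{b'}(\gamma))$. It determines $\gamma=(h,i)$, since the two second coordinates differ by $2h-w+1$ modulo $Tw$. A \emph{route} consists of a packet and a link joining the same batch, together with the left path from $x$ to $z$ and the right path from $z$ to $\tilde y$. Either path determines the route.

\begin{lemma}\label{lem:embed}
The packets of any family of wire-disjoint routes are delivered by one $d$-stage setting.
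\end{lemma}

\begin{proof}
Give a route the word $\alpha\,x\,U\,z\,V\,\tilde y\,y''\,y'''\,\beta$. It has length $n+d$ and ends with $y\beta$. By Lemma \ref{lem:words}, it suffices to check that each window identifies the route within the family.

The window $\alpha_{>j}xU_{\le j}$ gives $\gamma_{\le j}$, and hence the packet. The windows $x_{>j}Uz_{\le j}$ and $z_{>j}V\tilde y_{\le j}$ name a wire. The window $U_{>j}zV_{\le j}$ gives $U$ by triangularity, and hence the link. Each of the next $s+u$ windows after $V\tilde y$ contains $y'$ and $\rev(V+y'')$. It also contains, for each index, the letter of $V$ or of $y''$, and the letter of $y'''+\psi(y')$ or of $y'''$. So it gives $(V,y)$, and hence the packet. The remaining windows give $V_{\le s-j}$, $y$ and $\beta_{\le j}$ for some $j$, and Lemma \ref{lem:color} applies.
\end{proof}

Time runs over $[1,T)$. The packets, links and batches of class $(h,i)$ are \emph{active} during the \emph{slot} $[i/w,(i+1)/w)$; those with $i<w$ are never active. A butterfly with second coordinate $\tau$ is active during $[\tau/w,\tau/w+1)\cap[1,T)$. Its \emph{load} $\rho\le\kappa$ is $\kappa$ times the time for which it has been active so far.

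At any time there are $wN$ active packets, $wN$ active links, and $w^2$ active butterflies on each side. Each active butterfly lies in $w$ active batches. The two butterflies of an active batch have loads at most $\kappa(h+1)/w$ and $\kappa(w-h)/w$, so
\begin{equation}\label{eq:loads}
 \rho_U+\rho_V\le1-\eps+1/w .
\end{equation}

The layers cut each butterfly into smaller butterflies, called \emph{blocks}. A block in layer $j$ is specified by the output letters before layer $j$ and the input letters after it. Blocks in layers $1,\ldots,J$ are \emph{inner}, and the others are \emph{end} blocks. A block $B$ has $K_B$ inputs, where $K_B=K$ for inner blocks and $K_B=N^{o(1)}$ for end blocks.

A \emph{segment} is an input-output path of a block. An \emph{inner joint} is a wire between two blocks of one butterfly, and an \emph{outer joint} is a packet or a link. Thus a route is a cycle of $2J+4$ segments and joints. Two blocks share at most one inner joint and at most one link. Distinct packets joining the same two blocks are called \emph{twins}.

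Two paths of one butterfly are \emph{near} if, for some $j$, their output letters agree before layer $j$ and their input letters agree after layer $j+1$. This holds if they have a common block, or if an inner joint connects a block of one to a block of the other. Two routes of one batch are \emph{entangled} if they have different packets and different links, and are near in both butterflies.

\begin{lemma}\label{lem:wiring}
With probability $1-\eta$, the wiring has the following properties.
\begin{enumerate}
\item[(a)] In each batch, the number of packets, or of links, with $j$ prescribed letters is $(1+\eta)Nw^{-2}k^{-j}$ in the following cases: at most $m-\ell$ letters of $z$; a suffix of $x$ of length at most $m-\ell$; a prefix of $\tilde y$ of length at most $m-\ell$; a suffix of $x$ together with a prefix of $\tilde y$, each of length at most $u$.
\item[(b)] At most $N^{1+o(1)}k^{-u}$ packets have a twin.
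\item[(c)] At most $N^{3+o(1)}K^2k^{-u}$ pairs of routes are entangled.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\psi$. The packets and links of a class fall into a given batch of that class independently, each with probability $w^{-2}$. In the first three cases of (a), the count is therefore binomial with the stated mean, which is at least $K/w^2$. Chernoff's inequality gives relative error at most $1/w$ simultaneously for all $N^{O(1)}$ counts.

For the last case fix the $\varphi_i$ instead, and take the packets of the batch with the prescribed suffix. The number having the prescribed prefix is a sum of independent variables indexed by $y'$. Each is at most $k^{s+u}\le N^{0.1}$, and the mean of the sum is at least $N^{0.8}$. Chernoff's inequality applies again.

Keep the $\varphi_i$ fixed. Two distinct packets in one right butterfly agree on the first $u+s$ letters of $\tilde y$ with probability at most $k^{-u}$. Indeed, agreement is impossible if their words $y'$ are equal, and otherwise it prescribes the difference of two values of $\psi$. Each packet shares its left end block with $N^{o(1)}$ others, so (b) holds in expectation.

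For (c), fix one of the at most $N^{2+o(1)}$ routes. There are $O(NK^2)$ routes near it on the left. Suppose such a route is entangled with it, with nearness witnessed by layer $j$ on the left and layer $j'$ on the right. The case in which at least $u+s$ letters precede layer $j'$ has probability at most $k^{-u}$. Otherwise the two words $z$ differ only within their first $u+s+2\ell$ letters. They do differ, so fewer than $u+s+2\ell$ letters precede layer $j$. The two words $x$ therefore differ only within their first $u+s+4\ell$ letters. This leaves at most $k^{2(u+s+4\ell)}\le N^{1/2}$ routes, so (c) holds in expectation. Markov's inequality, with a factor $w$, gives (b) and (c).
\end{proof}

Call a wiring \emph{good} if it has these properties.

\section{Filling one block}

For a joint $e$, put $\nu(e)=\kappa$ if it is an inner joint of an active butterfly, $\nu(e)=\kappa w$ if it is an active outer joint, and $\nu(e)=0$ otherwise. Put
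\[
 g_e(t)=1-\int_1^t\nu(e)\ \ge\eps .
\]
For an inner joint, $g_e=1-\rho$. The \emph{driving} joints of an inner block are its inputs, and those of an end block are its outer joints.

The \emph{ideal process} in a block $B$ is defined as follows. Set its switches independently and uniformly at random. Give each driving joint $e$ an independent time with density $\nu(e)$, the remaining mass being at infinity. At that time, the segment through $e$ determined by the switches becomes occupied. Only the occupied segments are observed.

A wire is \emph{free} in $B$ if it lies on no occupied segment of $B$, and a set of wires is free if all its members are. Let $f_v$ be the number of free inputs, equivalently of free outputs, of a switch $v$. For a segment $S$, put $\theta(S)=\prod_{v\in S}f_v^{-1}$ if $S$ is free, and $\theta(S)=0$ otherwise. The values of $\theta$ on the segments through any free joint sum to $1$. If $e$ is the driving joint of $S$, put
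\[
 a(S)=\nu(e)\theta(S)/g_e,\qquad M(S)=K_B\theta(S)/g_e .
\]
Given the observations, the switches match their free wires uniformly and independently. Hence the ideal process is the Markov chain in which $S$ becomes occupied at rate $a(S)$. Also, $M(S)$ is a martingale starting at $1$, because it is proportional to the conditional probability that the switches realize $S$ and its time is infinite.

A \emph{tree} is a segment, or the union of two segments of one block with a common end. A martingale $H$, given by a function of time and of the state of the block, is \emph{local} on a tree $\calT$ if it has three properties. It is positive while $\calT$ is free and zero afterwards. Occupying a segment multiplies it by $O(1)$. The multiplier is $1$ if that segment meets no switch of $\calT$.

\begin{lemma}\label{lem:local}
In every block, $M(S)$ is local on $S$. In an inner block, fix a time $t$, segments $S,S'$ with a common end, and $0<\delta\le1$. Then the conditional expectations of $\theta_t(S)\theta_t(S')$ and of $\theta_t(S)^{1+\delta}$ are local on $S\cup S'$ and on $S$, respectively, up to time $t$.
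\end{lemma}

\begin{proof}
By the unique path property, a segment that meets two switches of a tree follows the tree between them. So a segment wire-disjoint from the tree meets at most one of its switches. This proves the first assertion.

In an inner block, every free wire becomes occupied at the same rate $\chi\le1/\eps$. New segments pass from a given free input of $v$ to a given free output at rate $\chi/f_v$. Suppose $\calT$ is free and contains $\iota$ inputs and $o$ outputs of $v$. Then $f_v$ drops by one, with $\calT$ remaining free, at rate $\chi(f_v-\iota)(f_v-o)/f_v$. A new segment first enters $\calT$ at an output of $v$ at rate $\chi(f_v-\iota)o/f_v$, and at each input joint of $\calT$ at rate $\chi$.

Thus the numbers $f_v$, $v\in\calT$, evolve as independent chains with additive killing rates. While $\calT$ is free, each conditional expectation in the statement is consequently a function of time multiplied by one factor for each $v$, depending only on time and $f_v$. These factors lie between two positive constants, since the terminal values lie in $[k^{-2},1]$ and the killing rates have bounded integrals. A jump that leaves $\calT$ free changes at most one factor.
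\end{proof}

If $e$ is a joint of an inner block, then $K^{-1}\sum_{S\ni e}M(S)$ equals $1/g_e$ with probability $g_e$, and is zero otherwise. Hence
\begin{equation}\label{eq:pair}
 K^{-2}\sum_{S,S'\ni e}\E\,M(S)M(S')=1/g_e .
\end{equation}
An inner segment is \emph{light} if $\theta(S)\le K^{-(1-\rho)+\eps/5}$. A light segment satisfies
\begin{equation}\label{eq:light}
 M(S)\le\eps^{-1}K^{\rho+\eps/5},\qquad a(S)\le K^{-\eps/2}.
\end{equation}
For a joint $e$ of $B$, let $a_B(e)$ be the sum of $a(S)$ over the segments of $B$ through $e$. Let $\bar a_B(e)$ be $\nu(e)/g_e$ if $e$ is free in $B$, and zero otherwise. These two quantities are equal unless $e$ is an inner joint of an end block.

\begin{lemma}\label{lem:block}
Put $\delta=\eps/\ln k$.
\begin{enumerate}
\item[(a)] For an inner segment $S$, $\ \E\bigl[M(S)\bigl(\theta(S)K^{1-\rho-\eps/5}\bigr)^\delta\bigr]$ is negligible.
\item[(b)] For an inner joint $e$ of an end block $B$, $\ \E|a_B(e)-\bar a_B(e)|$ is negligible, where the expectation includes the wiring.
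\end{enumerate}
\end{lemma}

\begin{proof}
Weighting by $M(S)$ amounts to conditioning on the switches realizing $S$ with infinite time. The other realized segments that meet its switches are all distinct, and each is independently unoccupied with probability $1-\rho$. So the numbers $f_v-1$ along $S$ are independent binomials with parameters $k-1$ and $1-\rho$. By concavity, $\log_kf_v\in[0,1]$ has mean at least $1-\rho$. Hoeffding's lemma bounds the expectation in (a) by $K^{-\delta\eps/5+\delta^2\ln k/8}=K^{-3\delta\eps/40}$.

For (b) we may assume that the butterfly is active. Under the random wiring, the values of $h$ at the outer joints of $B$ are independent and uniform. The times of these joints are therefore independent and identically distributed, and each exceeds the present time with probability $1-\rho$. The preceding description of the $f_v$ applies, and $\E f_v^{-1}\le1-\eps/2$ under that weighting. This gives
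\[
 \E\sum_{S\ni e}\theta(S)^2\le(1-\eps/2)^{\sqrt n-O(1)} .
\]
Let $g$ be the common value of $g_{e'}$ for active outer joints $e'$. Condition only on the set of occupied segments. The free outer joints are then independently active with probability $g/(w(1-\rho))$. Now $a_B(e)$ is $\kappa w/g$ times the sum of $\theta(S)$ over those $S\ni e$ whose outer joint is active. Its conditional mean is $\bar a_B(e)$, and its conditional variance is $O(w)\sum_{S\ni e}\theta(S)^2$. The expectation of this variance is negligible, because $\log w=O(n^{1/3})$.
\end{proof}

\section{The routing process}

Fix a wiring. We couple the ideal processes of all blocks so that segments usually become occupied a whole route at a time. An \emph{arc} is a sequence of segments in consecutive positions of the cycle, each sharing a joint with the next. For a function $q$ on routes, $q(e)$, $q(S)$ and $q(X)$ denote its sums over the routes containing a joint $e$, a segment $S$ or an arc $X$.

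Each route $P$ will be selected at a rate $\lambda(P)$. Put
\[
 D_e(t)=\exp\Bigl(-\int_1^t\lambda(e)\Bigr),\qquad
 \omega(X)=\prod_{S\in X}M(S)\prod_eD_e ,
\]
where $X$ is an arc or a route and $e$ runs over the joints between its consecutive segments. The factor $D_e$ compensates for events that occupy $e$ in both its blocks at once.

A route is \emph{active} if its batch is active. It is \emph{eligible} if, in addition, its packet has no twin and all its inner segments are light. With $c=\kappa w^3/N$, put $q(P)=c\,\omega(P)$ for eligible $P$, and $q(P)=0$ otherwise. Define
\[
 \lambda(P)=q(P)\min_{S\in P}\min\{1,\ a(S)/q(S)\},
\]
with $\lambda(P)=0$ when $q(P)=0$. At rate $\lambda(P)$, all segments of $P$ become occupied. In addition, each segment $S$ becomes occupied on its own at rate $a(S)-\lambda(S)\ge0$, and is then called a \emph{filler}.

This defines a process. The rates are bounded, and between jumps the $D_e$ solve a differential equation that is locally Lipschitz in the positive variables $D_e$ and piecewise continuous in time. Selected routes are wire-disjoint. Given the entire past, $S$ becomes occupied at rate exactly $a(S)$. Hence each block follows its ideal process, and its martingales remain martingales for the joint process.

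\begin{lemma}\label{lem:product}
Choose at most $4J+8$ distinct blocks $B$, and in each a martingale $H_B$ that is local on a tree up to time $t$. Let $\calE$ be the set of joints lying in two of these trees. Call any other joint between two chosen blocks a \emph{bridge}, unless it is a packet with a twin. Then $\Phi=\prod_BH_B\prod_{e\in\calE}D_e$ satisfies $\E\Phi(t)=O(\Phi(1))$. If there is no bridge, then $\E\Phi(t)=(1+\eta)\Phi(1)$.
\end{lemma}

\begin{proof}
Once zero, $\Phi$ stays zero. While it is positive, let $1+\Delta_B(Q)$ be the factor by which selecting a route $Q$ would multiply $H_B$. Each $H_B$ is a martingale, and a filler changes only one block. Therefore the drift of $\Phi$ is
\[
 \Phi\sum_Q\lambda(Q)\Bigl[\prod_B(1+\Delta_B(Q))-1-\sum_B\Delta_B(Q)-|Q\cap\calE|\Bigr].
\]
The bracket is $O(1)$. Say that $Q$ affects $B$ if $\Delta_B(Q)\ne0$. A joint in $Q\cap\calE$ gives $\Delta_B(Q)=-1$ in both its blocks. So the bracket vanishes if $Q$ affects at most one block. It also vanishes if $Q$ affects exactly two and they share a joint in $Q\cap\calE$. In every other case, $Q$ affects two blocks $B,B'$ that share no such joint. We bound the total rate of these routes for each of the $O(1)$ pairs $B,B'$.

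If $B,B'$ are consecutive on $Q$ and $\lambda(Q)>0$, then $Q$ uses the unique bridge $e$ between them. The rate is at most $\nu(e)/g_e$, whose integral is at most $\ln(1/\eps)$.

If they are nonconsecutive blocks of one butterfly, they determine an inner segment of $Q$. This segment must be light, so the rate is at most $K^{-\eps/2}$ by \eqref{eq:light}.

If they lie in different butterflies and $B$ is inner, then $Q$ meets one of the $O(n)$ switches of the tree in $B$. The rate is $O(n)$. The two butterflies determine the batch, so the rate vanishes outside one slot, and its integral is $O(n/w)$.

Finally, if they are nonconsecutive end blocks of different butterflies, then one contains the packet of $Q$ and the other its link. There are $N^{o(1)}$ such routes, each of rate at most $K^{-\eps/2}$.

Thus the absolute drift is at most $\Phi$ times a deterministic function of time. The integral of this function is $O(1)$, and is negligible if there is no bridge. Gr\"onwall's inequality gives both assertions.
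\end{proof}

\section{Loads and fillers}

Cut each route into \emph{pieces} as follows. The six segments nearest to the packet, three on each side, form one piece. The six nearest to the link form another. Each remaining segment, in layers $3,\ldots,J-2$, is a piece by itself.

Fix a time and one of these positions, and let $X$ range over all arcs in that position. An \emph{extension} of an arc is obtained by adding one segment at each end. If $Y$ is a piece or an extension of one, put $\nu(Y)=\nu(e)/\prod K_B$. Here the product is over the blocks of $Y$, and $e$ is its outer joint if it has one and any of its joints otherwise. Then
\[
 \sum_X\nu(X)=\Lambda:=\kappa w^2N ,
\]
and each of the $K^2$ extensions $Y$ of $X$ has $\nu(Y)=K^{-2}\nu(X)$. For a good wiring,
\begin{equation}\label{eq:count}
 c\cdot\#\{\text{active routes containing }Y\}=(1+\eta)\nu(Y).
\end{equation}
To see this, suppose first that $Y$ has three segments and lies in an active butterfly. It prescribes $m+3\ell$ letters of the packet and link together, and at most $m-\ell$ of each. By Lemma \ref{lem:wiring}(a), it lies in $(1+\eta)Nw^{-4}K^{-3}$ routes of each of $w$ active batches. If instead $Y$ contains an outer joint, the same lemma gives $(1+\eta)Nw^{-2}/\prod K_B$ choices for the other outer joint.

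Put $\xi_e=D_e/g_e$ if $e$ is free in both its blocks, and $\xi_e=0$ otherwise. Thus $0\le\xi_e\le1/\eps$. If $e,e'$ are the ends of $X$, define
\[
 \hat q(X)=\sum_{Y\text{ extends }X}\nu(Y)\omega(Y)=\nu(X)\omega(X)\xi_e\xi_{e'} .
\]
The next proposition shows that $q(X)$ is well approximated by this local quantity. It makes no assumption on the number of fillers.

\begin{proposition}\label{prop:second}
For a good wiring, $\E\sum_X|q(X)-\hat q(X)|\le\eta\Lambda$.
\end{proposition}

\begin{proof}
We have $q(X)=0$ whenever $\hat q(X)=0$, and we omit such terms. It suffices to prove
\begin{equation}\label{eq:three}
 \E\sum_X\hat q(X)\le(1+\eta)\Lambda,\quad
 \E\sum_Xq(X)\ge(1-\eta)\Lambda,\quad
 \E\sum_X\frac{q(X)^2}{\hat q(X)}\le(1+\eta)\Lambda .
\end{equation}
Indeed, these give $\E\sum_X(q-\hat q)^2/\hat q\le\eta\Lambda$, and the Cauchy--Schwarz inequality finishes the proof.

A single extension or route has no bridge, so Lemma \ref{lem:product} gives $\E\omega=1+\eta$ for it. This proves the first inequality. Now let $S$ be an inner segment of a route $P$. Apply Lemma \ref{lem:product} with $M(S)$ replaced by the conditional expectation of the variable in Lemma \ref{lem:block}(a). It follows that the event that $S$ is not light contributes negligibly to $\E\omega(P)$. By Lemma \ref{lem:wiring}(b), routes whose packet has a twin form a negligible fraction of the active routes. Summing \eqref{eq:count} now gives the second inequality.

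For the third, write
\begin{equation}\label{eq:square}
 \frac{q(X)^2}{\hat q(X)}=\frac{c^2g_eg_{e'}}{\nu(X)}\sum_{P,P'}W(P,P'),\qquad
 W(P,P')=\frac{\omega(P)\omega(P')}{\omega(X)D_eD_{e'}} .
\end{equation}
The sum is over eligible routes containing $X$, and the denominator of $W$ is cancelled formally against factors of $\omega(P')$. The common blocks of $P$ and $P'$ within one butterfly are consecutive. Let $\mu$ be the larger of their numbers of common inner blocks on the left and on the right. We distinguish three kinds of pairs of active routes.

\smallskip
\emph{Pairs that have $\mu\ge C$ or are entangled.}
In each common block outside $X$, bound the factor $M$ of $P'$ by \eqref{eq:light}, or by $N^{o(1)}$ in an end block. Bound surplus factors $D$ by $1$, and apply Lemma \ref{lem:product} to what remains. By \eqref{eq:loads}, the expectation of $W$ on the event that both routes are eligible is at most $N^{o(1)}K^{(1-\eps/2)\mu}$. A piece has at most four inner segments, so the coefficient in \eqref{eq:square} is at most $N^{-2+o(1)}K^4$.

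For $\mu\ge C$, a given path shares $\mu$ inner blocks with $O(NK^{2-\mu})$ paths. There are at most $N^{2+o(1)}$ routes. Summed over all $X$, the pairs with this value of $\mu$ therefore contribute at most
\[
 N^{1+o(1)}K^{6-\eps\mu/2}\le N^{1+o(1)}K^{-1}.
\]
By Lemma \ref{lem:wiring}(c), the entangled pairs with $\mu<C$ contribute at most $N^{1+o(1)}K^{6+C}k^{-u}=N^{1+o(1)}K^{-2}$. Both amounts are $\eta\Lambda$.

Consider any other pair. If it has common blocks on both sides, it shares its packet or its link, because it is not entangled. Hence its common blocks form a single interval of the cycle, with at most $C$ blocks on each side. In the two extreme blocks of this interval, the routes have different segments with a common end. Between these blocks they agree on an arc $X^+\supseteq X$.

\smallskip
\emph{Remaining pairs with $X^+\ne X$.}
Let $X$ have $b$ inner segments, so that $\nu(X)=N^{o(1)}K^{-b}$, and let $X^+$ have $b+j$. Then $j\ge1$, and there are at most $N^{o(1)}K^j$ choices of $X^+$. An extension of $X^+$ with $b'$ inner segments lies in at most $N^{1+o(1)}K^{-b'}$ routes. If it crosses a link, this follows from the last case of Lemma \ref{lem:wiring}(a). Otherwise it follows by counting the unprescribed letters of one path.

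Bound the factors of $P'$ on $X^+\setminus X$ as before, at a cost of $N^{o(1)}K^{(1-\eps/2)j}$. An extreme block that is an end block costs $N^{o(1)}$, including the choice of its two segments. In an extreme block that is inner, use the conditional expectation of $M(S)M(S')$ as the local martingale in Lemma \ref{lem:product}, and sum over $S,S'$ by \eqref{eq:pair}. For given $X$ and $j$, the contribution is at most
\[
 \frac{c^2}{\nu(X)}\,N^{o(1)}K^j\,K^{(1-\eps/2)j}\,(NK^{-b-j})^2=N^{o(1)}K^{-\eps j/2}\nu(X).
\]
The total is again $\eta\Lambda$.

\smallskip
\emph{Remaining pairs with $X^+=X$.}
Drop the eligibility conditions other than activity. Now $W$ is exactly a product $\Phi(t)$ as in Lemma \ref{lem:product}, with the conditional expectation of $M(S)M(S')$ in each of the two extreme blocks. A bridge must join a block used only by $P$ to a block used only by $P'$. It cannot lie inside a butterfly containing a common block, by the unique path property. It cannot lie inside another butterfly, since the pair would then be entangled. So it is an outer joint, of a kind (packet or link) that $X$ does not contain.

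Fix $P$ and the extension $Y'$ of $X$ in $P'$. A bridge confines the outer joint of that kind on $P'$ to $N^{o(1)}$ possibilities. In each batch, the routes through $Y'$ form the product of a set of packets and a set of links. By Lemma \ref{lem:wiring}(a), the set of the relevant kind has at least $K/(2w^2)$ elements. Thus only a negligible fraction of the routes $P'$ through $Y'$ produce a bridge.

Use the first bound of Lemma \ref{lem:product} for these routes and the second for the rest. Summing over both extensions by \eqref{eq:count} and \eqref{eq:pair}, we bound the contribution for $X$ by
\[
 (1+\eta)\,\frac{g_eg_{e'}}{\nu(X)}\cdot\nu(X)^2\cdot\frac1{g_eg_{e'}}=(1+\eta)\nu(X).
\]
This proves \eqref{eq:three}.
\end{proof}

\begin{proposition}\label{prop:fillers}
The expected total number of fillers, averaged also over the wiring, is at most $\eta k^n$.
\end{proposition}

\begin{proof}
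Let $F(t)$ be the expected total rate of fillers at time $t$. The definition of $\lambda$ gives $\sum_P(q(P)-\lambda(P))\le\sum_S|q(S)-a(S)|$, and hence
\begin{equation}\label{eq:filler}
 \sum_S(a(S)-\lambda(S))\le(2J+5)\sum_S|q(S)-a(S)| .
\end{equation}
Let $\hat q(S)$ be the sum of $\hat q(X)$ over the pieces containing $S$. Writing $B,B'$ for the two blocks at a joint $e$, put
\[
 Z=\sum_e\Bigl(|a_B(e)-a_{B'}(e)|+\bigl(a_B(e)+a_{B'}(e)\bigr)|\xi_e-1|\Bigr).
\]
We claim that
\begin{equation}\label{eq:Z}
 \sum_S|\hat q(S)-a(S)|=O(Z).
\end{equation}

The weight $\hat q(X)$ can be built in steps. Start with $a(S)$, where $S$ is the only segment of $X$ or one of its two segments in end blocks. Attach the other segments $S'$ one at a time, multiplying by $\xi_e\theta(S')$ when attaching across $e$. Finally multiply by $\xi$ at the two ends. At each attachment, $a(S')=a_{B'}(e)\theta(S')$, where $B'$ is the block of $S'$.

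Suppose that, at some step, every one-segment marginal of the resulting measure on arcs is within $O(Z)$ of $a$ in $\ell^1$. Since $\xi_e$ is bounded, multiplication by $\xi_e$ changes the measure by $O(Z)$. The further factor $\theta(S')$ preserves the old marginals, because $\xi_e=0$ unless $e$ is free in $B'$. The new marginal is within $O(Z)$ of $a_{B'}(e)\theta(S')=a(S')$. Induction proves \eqref{eq:Z}.

Next we estimate $\E Z$. By Lemma \ref{lem:block}(b), replacing $a$ by $\bar a$ in $Z$ changes its expectation by at most $\eta\Lambda$. After this replacement, a joint occupied in both its blocks contributes nothing. A joint $e$ free in exactly one contributes $O(\nu(e))$, and it lies on a filler.

A joint $e$ free in both contributes $O(\nu(e))|D_e-g_e|$. In at least one of its blocks $B$, we have $a_B(e)=\nu(e)/g_e$ at all earlier times. So $g_e=\exp(-\int_1^ta_B(e))$, and
\[
 0\le D_e-g_e\le\int_1^t\bigl(a_B(e)-\lambda(e)\bigr).
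\]
The expectation of the last integral is the expected number of fillers of $B$ through $e$ up to time $t$.

Thus $e$ contributes in expectation at most $O(\nu(e))$ times the expected number of fillers through it. For inner joints $\nu(e)\le1$. For an outer joint $\nu(e)\le w$, and if $\nu(e)\ne0$ then any filler through $e$ arose in the current slot.

The total filler rate never exceeds $\sum_Sa(S)=O(\Lambda)$, so wirings that are not good contribute $\eta\Lambda$ to $F(t)$. Combining \eqref{eq:filler}, Proposition \ref{prop:second} and \eqref{eq:Z}, we obtain
\[
 F(t)\le\eta\Lambda+O(1)\int_1^tF+O(w)\int_{\lfloor wt\rfloor/w}^tF .
\]
A slot has length $1/w$. Gr\"onwall's inequality within the slot therefore removes the last term at the cost of a constant factor. A second application, on the bounded interval $[1,T)$, gives $F(t)\le\eta\Lambda$. Since $T\Lambda\le k^n$, the proposition follows.
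\end{proof}

\begin{proposition}\label{prop:most}
For every $\pi$ there is a random $d$-stage setting that delivers each packet $p$ with probability at least $1-2\eps-\delta_p$, where $\delta_p\ge0$ and $\sum_p\delta_p\le\eta k^n$.
\end{proposition}

\begin{proof}
Add one uniformly random residue to the second coordinate of every class. This is a triangular change, so the conclusion of Lemma \ref{lem:color} still holds. Each packet now has $i\ge w$ with probability $1-1/T\ge1-\eps$. Choose the wiring and run the process. A packet with $i\ge w$ becomes occupied in its left end block with probability exactly $\kappa$. Unless this happens through a filler, it lies on a selected route. Let $\delta_p$ be the probability that it happens through a filler. Proposition \ref{prop:fillers} and Lemma \ref{lem:embed} complete the proof.
\end{proof}

\section{Individual packets}

Proposition \ref{prop:most} already delivers almost all packets. To remove the errors $\delta_p$, we first make their sum proportional to the number of packets being routed.

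\begin{lemma}\label{lem:relative}
For every nonempty set $\calU$ of packets of $\pi$, there is a random $d$-stage setting that delivers each $p\in\calU$ with probability at least $1-4\eps-\delta_p$, where $\delta_p\ge0$ and $\sum_{p\in\calU}\delta_p\le\eta|\calU|$.
\end{lemma}

\begin{proof}
A translate of $\calU$ is obtained by adding one word of $A^n$ to all inputs and another to all outputs. By Lemma \ref{lem:words}, translation preserves the sets that one setting can deliver. Take $j=\lceil\eps k^n/|\calU|\rceil$ independent uniformly random translates. Delete every packet whose input or output also occurs in another translate. A given packet of a given translate survives with probability at least $1-2\eps$.

Extend the survivors to a permutation and apply Proposition \ref{prop:most}. Then choose one of the $j$ translates uniformly, and translate its delivered packets back to $\calU$. Each $p\in\calU$ is obtained with probability at least $(1-2\eps)^2-\delta_p$, where the errors sum to at most $\eta k^n/j\le\eta|\calU|/\eps$.
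\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Proposition \ref{prop:lower}. For the upper bound, give the packets arbitrary nonnegative weights, and rank them $1,2,\ldots$ by decreasing weight. Put $b=\lceil1/\eps\rceil$ and choose a uniformly random residue modulo $b$. Cut the ranking into groups, starting a new group at rank $n^{2j}$ for each $j\ge0$ in that residue class.

Apply Lemma \ref{lem:relative} to each group, and take the words of its delivered packets. Keep a word only if it collides with no word taken from an earlier group. By Lemma \ref{lem:words}, one setting delivers all the kept packets.

Fix a rank $r$. The interval $(r/n^2,r]$ contains exactly one power of $n^2$, and with probability at least $1-\eps$ this power is not a chosen cut. In that case the group containing $r$ has at most $n^{2b}r$ packets, and the earlier groups have at most $r/n^2$ in total. Each earlier word collides with at most $d+1$ words from the group containing $r$. For large $n$, the expected number of kept packets among the first $r$ is therefore at least
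\[
 (1-\eps)\Bigl((1-4\eps)(1-n^{-2})-\eta n^{2b}-(d+1)n^{-2}\Bigr)r\ \ge\ (1-6\eps)r .
\]

The weight function is a nonnegative combination of indicators of initial sets of ranks. Hence some setting delivers at least a fraction $1-6\eps$ of the total weight. This holds for all weights, so the minimax theorem gives a distribution on settings that delivers every packet with probability at least $1-6\eps$. Thus $d_{6\eps}(k,n)\le(2+\eps)n$ for all large $n$.

Since $\eps$ can be taken arbitrarily small, the upper bound follows. The last sentence of the theorem follows by letting $\eps$ tend to zero slowly with $n$, and taking a setting that delivers at least the expected number of packets.
\end{proof}

\section{Literature and consequences}

The shuffle-exchange problem goes back to Stone and Bene\v{s} \cite{Stone,Benes75}. Parker proved that $3n$ binary stages are rearrangeable \cite{Parker}. Later work lowered only the additive term: to $3n-4$ by Varma--Raghavendra and Linial--Tarsi \cite{VR,LT}, and to $3n-5$ through the case $n=4$ settled by Dai--Shen \cite{DS}. For $k\ge3$ the known bound is $3n-3$, and Chojecki showed that it is attained at $n=3$ \cite{Chojecki}. We know of no earlier bound with leading constant below $3$ for delivering all but an arbitrarily small fraction of every permutation.

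Other relaxations have been studied for two butterflies in series. Bradley proved that any set of inputs can be joined disjointly to any equally large set of outputs when the pairing is left free, and that prescribed pairings can be routed for up to $2^{\lfloor n/2\rfloor}$ packets \cite{Bradley}. Cole and coauthors route permutations with small congestion, allowing paths to share edges \cite{Cole}. Uniformly random binary settings form the Thorp shuffle, which was recently shown to mix in $1600n$ stages \cite{Thorp}. Theorem \ref{thm:main} keeps the pairing, the disjointness of the paths and the arbitrary permutation, and gives up a vanishing fraction of the packets.

Several ideas in the proof are borrowed. Lemma \ref{lem:color} is the classical coloring argument for the Bene\v{s} network \cite{Benes65}, and the description by words appears in \cite{LT,Chojecki}. Staggering many copies of a system is the spatial coupling of coding theory \cite{FZ,KRU}, which was applied to constraint satisfaction in \cite{HMU}. The greedy process belongs to the tradition of the R\"odl nibble \cite{Rodl}. Its martingale weights and fillers are modelled on the reweighting and equalizing steps in the coloring arguments of Johansson and Kahn; see \cite{MR}. What is specific here is that the coupled system fits inside a single shuffle-exchange network, for an arbitrary permutation, at a cost of $o(n)$ stages.

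For $k=2$, the theorem is optimal among all switching networks, by Shannon's counting argument \cite{Shannon}. One setting agrees on all but $o(2^n)$ inputs with only $2^{o(n2^n)}$ permutations. So any network of two-state switches that nearly realizes every permutation has at least $(1-o(1))n2^n$ switches. A binary shuffle-exchange network with $(2+o(1))n$ stages has $(1+o(1))n2^n$ switches and meets this bound, as the Bene\v{s} network does.

This paper does not improve the upper bound on the exact quantity $d(k,n)$, and it does not refute the formula $3n-3$ proposed in \cite{Chojecki}. It does show what that formula would require. Beyond $(2+o(1))n$ stages, every obstruction disappears after deleting a vanishing fraction of the packets, measured by any prescribed weights. A third of the stages would then be needed only for those last packets. This suggests the question whether $d(k,n)=(2+o(1))n$ for every fixed $k$.

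\end{document}
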